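\documentclass[12pt,letterpaper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\e}{\varepsilon}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Ordering of minimal graphs]{On the ordering of solutions to the minimal
surface equation with zero boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the positive minimal graphs with zero boundary values over any domain
in $\RR^n$ which contains a circular cone wider than a halfspace, and over any
subdomain of a halfplane. They are totally ordered and form at most a one-parameter
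family. The main step holds for arbitrary domains in all dimensions: the difference
of two sublinear solutions has at most two nodal domains, and it can change sign only
if it grows with order exactly one.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $D$ is a domain in $\RR^n$, $n\geq2$, with nonempty boundary. Nothing is
assumed about its regularity or topology. We denote by $\Sol(D)$ the set of all
$u\in C^2(D)\cap C(\ol D)$ such that
\begin{equation}\label{eq:bvp}
\left\{
\begin{aligned}
&\dv\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=0\quad\text{and}\quad u\geq0\quad\text{in } D,\\
&u=0\quad\text{on }\pd D.
\end{aligned}\right.
\end{equation}
A nontrivial solution is positive in $D$. We extend solutions by zero and put
$$M_u(r)=\max_{|x|\leq r}u(x).$$
The \emph{order} and \emph{lower order} of $u$ are the upper and lower limits of
$\log M_u(r)/\log r$, and $u$ is \emph{sublinear} if $M_u(r)=o(r)$.

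Nitsche \cite[p.~256]{Nitsche} showed that $\Sol(D)=\{0\}$ when $D$ lies in a plane
sector of opening less than $\pi$. By a theorem of Edelen and Wang \cite{EW}, all
solutions over a convex domain are linear. For nonconvex domains, attention has
centered on growth. For plane domains which are bounded by a Jordan arc and contain a
sector of opening greater than $\pi$, Lundberg and Weitsman \cite{LW} proved that
growth is at most linear, and Weitsman \cite{W} later found the sharp order. Meeks
conjectured that at most two disjoint domains can carry nontrivial solutions, and at
most one if growth is sublinear. After partial results, among them those of Spruck
\cite{Spruck} and Tkachev \cite{Tkachev}, this was recently proved by Li and Wu
\cite{LiWu} in the plane and by Qiu and Yin \cite{QY} in all dimensions.

These results compare a solution with the zero function. Much less is known about how
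two nontrivial solutions over the same domain are related, and the first problem
listed in \cite{LW} asks whether there can be more than one. The general result
available is that of Collin and Krust \cite{CK}: in the plane, the difference of two
distinct solutions grows at least logarithmically.

Here we describe the set $\Sol(D)$ itself. It is easy to see that one nontrivial
solution gives rise to a continuum of them (Proposition \ref{prop:cont}), so the real
question is how many parameters there are. We shall show, for every $D$ and every $n$,
that the difference of two sublinear solutions has at most two nodal domains, and that
the solutions of order less than one are totally ordered (Theorem \ref{thm:main} in
Section 2). Ordering can fail for linear growth, however small the slope.

From this we obtain a classification in both of the regimes where \cite{LW} found
nontrivial solutions. If $D$ contains a circular cone wider than a halfspace, then a
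solution is determined by its value at one point (Theorem \ref{thm:cone}). If $D$ lies
in a halfplane, then a solution is determined by its slope at infinity, which may be
infinite. The same holds in a halfspace for solutions of linear growth (Theorem
\ref{thm:half}).

The difficulty is that the linear equation for a difference of solutions loses
ellipticity where the graphs are steep. Near an arbitrary boundary this can happen at
every scale, even if the solutions grow slowly. We overcome it with a bound for
$u|\nabla u|$ which does not depend on the domain, and an identity for the stress
tensors of the two graphs.

Examples are given in Section 3, and the cases we have not settled are stated in
Section 4.

\section{Ordering of Solutions}

We write $B_r=\{|x|<r\}$. The \emph{upper density} of a set $E\subset\RR^n$ is
$\limsup_{r\to\infty}|E\cap B_r|/|B_r|$.

\begin{thm}\label{thm:main}
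Let $u,v\in\Sol(D)$ be sublinear. Then $\{u\neq v\}$ has at most two components. If
there are two, $\Omega_1$ and $\Omega_2$, then $D$ has upper density $1$ and
\begin{equation}\label{eq:orderone}
\lim_{r\to\infty}\frac{\log\sup_{\Omega_i\cap B_r}|u-v|}{\log r}=1\qquad(i=1,2).
\end{equation}
Consequently:

{\rm i)} if $u$ has lower order less than $1$, or if $D$ has upper density less than
$1$, then $u\leq v$ or $v\leq u$;

{\rm ii)} if $n=2$ and the two graphs are tangent over a point of $D$, then $u\equiv v$.
\end{thm}

The next theorem has no hypothesis on growth. Let $\Co_\lambda$ be the cone of vectors
$x\neq0$ making an angle less than $\lambda$ with the first coordinate vector $e_1$.

\begin{thm}\label{thm:cone}
Suppose that $D\supset\Co_\lambda$ for some $\lambda\in(\pi/2,\pi]$, and let
$x_0\in D$. Then $\Sol(D)$ is totally ordered, and $u\mapsto u(x_0)$ is an increasing
bijection of $\Sol(D)$ onto an interval, which may reduce to $\{0\}$.
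\end{thm}

When $D\subset\{x_1>0\}$ we define the \emph{slope} of a solution by
$$\alpha(u)=\sup_D\frac{u}{x_1}\in[0,\infty].$$

\begin{thm}\label{thm:half}
Suppose that $D\subset\{x_1>0\}$ and $u,v\in\Sol(D)$. If $n\geq3$, assume also that
$M_u(r)$ and $M_v(r)$ are $O(r)$. Then
$$u\leq v\quad\Longleftrightarrow\quad\alpha(u)\leq\alpha(v).$$
Moreover, every number in $[0,\alpha(u)]$ is the slope of a solution.
\end{thm}

We shall use the notation
$$W_u=\sqrt{1+|\nabla u|^2},\qquad X_u=\frac{\nabla u}{W_u},\qquad N_u=(-X_u,1/W_u).$$
On a minimal graph $\Sigma$ the coordinate functions are harmonic, and $\nu=1/W_u$
satisfies the Jacobi equation $\Delta_\Sigma\nu+|A|^2\nu=0$.

Call $u$ \emph{admissible} if it is continuous and nonnegative on $\RR^n$ and solves
the minimal surface equation where it is positive. Admissible functions are
subsolutions, and a minimum of two solutions is a supersolution. The Dirichlet problem
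is solvable in balls, and bounded solutions obey interior estimates
\cite[Chapter 16]{GT}. Perron's method therefore applies: if a supersolution lies above
some subsolution, then the supremum of the subsolutions below it is a solution.

\begin{prop}\label{prop:cont}
If $u\in\Sol(D)$, $x_0\in D$ and $0\leq a\leq u(x_0)$, then there is $v\in\Sol(D)$ with
$v\leq u$ and $v(x_0)=a$.
\end{prop}

\begin{proof}
For $R>|x_0|$ and $t\geq0$, let $v_t$ be the greatest solution in $D\cap B_R$ below
$\min(u,t)$. Then $v_0=0$, $v_t=u$ for large $t$, and $v_t\leq v_{t+s}\leq v_t+s$ for
$s\geq0$. Hence $v_t(x_0)=a$ for some $t=t(R)$. As $R\to\infty$, a subsequence converges
to a solution $v$ in $D$. Since $0\leq v\leq u$, it vanishes continuously on $\pd D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We begin with a gradient bound which holds up to an arbitrary boundary. Its proof is
Korevaar's argument \cite{Korevaar}, with the height as an extra factor.

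\begin{lemma}\label{lem:grad}
Let $u$ be admissible, and suppose that $u\leq M\leq\Lambda r$ in the ball of radius $r$
about a point $x_0$ with $u(x_0)>0$. Then
$$u(x_0)W_u(x_0)\leq C(n,\Lambda)M.$$
\end{lemma}

\begin{proof}
We may take $x_0=0$ and $r=1$. Fix $0<\tau<u(0)$. On the graph $\Sigma$ put
$$z=u-\tau,\qquad s=1-|x|^2+\frac{z-M}{2M},\qquad\eta=z(e^{Ks}-1),$$
where $K=32n\Lambda^2$. The region $\{|x|<1,\ z>0,\ s>0\}$ contains $0$ and has compact
closure in $\{u>0\}$, and $\eta$ vanishes on its boundary. So $\eta/\nu$ has a positive
maximum $m$ inside the region. At that point
$\Delta_\Sigma\eta\leq m\Delta_\Sigma\nu\leq0$.

On the other hand $\Delta_\Sigma s\geq-2n$, and
$$\Delta_\Sigma\eta=Ke^{Ks}\left[z\left(K|\nabla_\Sigma s|^2+\Delta_\Sigma s\right)
+2\nabla_\Sigma z\cdot\nabla_\Sigma s\right].$$
Wherever $W_u\geq W_0:=2+16\Lambda$ we have
$$|\nabla_\Sigma s|\geq\nabla_\Sigma z\cdot\nabla_\Sigma s
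\geq\frac{1-W_u^{-2}}{2M}-\frac2{W_u}\geq\frac1{4\Lambda},$$
and hence $\Delta_\Sigma\eta>0$. Thus $W_u<W_0$ at the maximum point. Since $s\leq1$ and
$s(0)\geq1/2$,
$$(u(0)-\tau)(e^{K/2}-1)W_u(0)\leq M(e^K-1)W_0 .$$
Now let $\tau\to0$.
\end{proof}

By a \emph{tract} $(\Omega,u,v)$ we mean a nonempty open set $\Omega$ together with two
solutions $u>v\geq0$ of the minimal surface equation in $\Omega$, continuous on
$\ol\Omega$ and equal on $\pd\Omega$. To a tract we attach the function $\phi$, equal to
$u-v$ in $\Omega$ and to $0$ elsewhere, and the quantity
$$\kappa(r)=\sup_{\Omega\cap B_r}uW_u .$$
We shall see that $\phi$ behaves like a subharmonic function when $\kappa$ is small.
For this we need a form of Allard's strong constancy lemma \cite{Allard}. We include the
proof, which follows \cite{DR}.

\begin{lemma}\label{lem:allard}
Let $g_k\geq0$ be locally Lipschitz, and suppose that $\nabla g_k=b_k+\dv A_k$, where
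the matrix fields $A_k$ are locally Lipschitz. If $g_k$ and $b_k$ are bounded in
$L^1_\loc(\RR^n)$ and $A_k\to0$ in $L^1_\loc(\RR^n)$, then $(g_k)$ is precompact in
$L^1_\loc(\RR^n)$.
\end{lemma}

\begin{proof}
After multiplying by a cutoff function and changing $b_k$, we may assume that all
supports lie in a fixed ball. Write $g_k=h_k+\ell_k$, where $h_k=\Delta^{-1}\dv b_k$ and
$\ell_k=\Delta^{-1}\dv\dv A_k$. The $h_k$ are convolutions of the $b_k$ with a fixed
locally integrable kernel, so they are precompact in $L^1_\loc$.

The $\ell_k$ tend to $0$ as distributions. They also tend to $0$ in measure, by the weak
$(1,1)$ estimate for singular integrals. Since $g_k\geq0$ we have $\ell_k^-\leq|h_k|$,
so $\ell_k^-\to0$ in $L^1_\loc$ by Vitali's theorem. Finally, for any test function
$\zeta\geq0$,
$$\int\zeta|\ell_k|=\int\zeta\ell_k+2\int\zeta\ell_k^-\to0.$$
\end{proof}

\begin{lemma}\label{lem:compact}
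Let $(\Omega_k,u_k,v_k)$ be tracts with $\kappa_k(r)\to0$ for every $r$. Let $c_k>0$ be
such that $f_k=\phi_k/c_k$ is bounded in $L^2_\loc(\RR^n)$. Then a subsequence of
$(f_k)$ converges strongly in $L^2_\loc$ to a subharmonic function
$f\in H^1_\loc(\RR^n)$.
\end{lemma}

\begin{proof}
Replace $v_k$ by $v_k+c_k/k$ and $\Omega_k$ by $\{\phi_k>c_k/k\}$. This changes $f_k$ by
at most $1/k$. We may therefore assume that $u_k$ and $v_k$ are smooth solutions near
$\ol\Omega_k$ and that $\phi_k$ is locally Lipschitz. In the first two steps we omit the
index $k$, work in a fixed ball $B_r$, and write $\kappa=\kappa(r)$. Integrals are over
$\Omega$, and $\zeta\geq0$ is a test function supported in $B_r$.

\emph{Step 1: Energy estimates.} Put $p=\nabla u$, $q=\nabla v$, $X=X_u-X_v$ and
$\theta=|N_u-N_v|$. We have the familiar identity (cf.\ \cite{CK})
$$\En:=X\cdot(p-q)=(N_u-N_v)\cdot(W_uN_u-W_vN_v)=\tfrac12(W_u+W_v)\theta^2 .$$
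In particular
\begin{equation}\label{eq:en}
|X|^2\leq\theta^2\leq\En,\qquad W_v\theta^2\leq2\En .
\end{equation}
From $|1/W_u-1/W_v|\leq\theta$ and $p-q=(W_u-W_v)X_u+W_vX$ we also get
\begin{equation}\label{eq:diff}
|W_u-W_v|\leq W_uW_v\theta,\qquad|p-q|\leq2W_uW_v\theta .
\end{equation}
Testing $\dv X=0$ with $\zeta^2\phi$ and using (\ref{eq:en}) gives
\begin{equation}\label{eq:cacc}
\int\zeta^2\En\leq4\int\phi^2|\nabla\zeta|^2 .
\end{equation}
Next test $\dv X_v=0$ with $\zeta^2\phi^2v$. Since $0\leq vW_u\leq\kappa$, it follows
from (\ref{eq:diff}) that
$$\int\zeta^2\phi^2\frac{|q|^2}{W_v}
\leq4\kappa\int\zeta^2\phi|q|\theta+2\kappa\int\phi^2\zeta|\nabla\zeta| .$$
By (\ref{eq:en}), $4\kappa\phi|q|\theta\leq\frac12\phi^2|q|^2/W_v+16\kappa^2\En$. As
$W_v-1\leq|q|^2/W_v$, we arrive at the Hardy type inequality
\begin{equation}\label{eq:hardy}
\int\zeta^2\phi^2(W_v-1)\leq32\kappa^2\int\zeta^2\En+4\kappa\int\phi^2\zeta|\nabla\zeta| .
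\end{equation}

\emph{Step 2: The stress tensors.} The matrix field
$$T_u=W_u(I-X_u\otimes X_u)$$
is divergence free by the minimal surface equation, and $T_up=X_u$. Its eigenvalues are
$W_u$ and $1/W_u$. The same holds for $T_v$. With (\ref{eq:diff}) we obtain, in the
operator norm,
$$\|T_v-I\|\leq W_v-1,\qquad\|T_u-T_v\|\leq3W_uW_v\theta .$$
Also $T_uq=W_uW_vX_v-(p\cdot q)X_u$ and $T_vp=W_uW_vX_u-(p\cdot q)X_v$, so that
\begin{align*}
(T_u-T_v)(p-q)&=(1+p\cdot q-W_uW_v)(X_u+X_v)\\
&=-\tfrac12W_uW_v\theta^2(X_u+X_v).
\end{align*}
Now define
$$S=\phi^2T_v+2\phi u\,(T_u-T_v)$$
in $\Omega$, and $S=0$ elsewhere. This field is locally Lipschitz, and in $\Omega$
\begin{align*}
\dv S&=2\phi T_v(p-q)+2\phi(T_u-T_v)p+2u(T_u-T_v)(p-q)\\
&=2\phi X-uW_uW_v\theta^2(X_u+X_v).
\end{align*}
Using $uW_u\leq\kappa$ and (\ref{eq:en}), we conclude that
\begin{equation}\label{eq:stress}
\begin{aligned}
|\dv S-2\phi X|&\leq4\kappa\En,\\
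\|S-\phi^2I\|&\leq\phi^2(W_v-1)+3\kappa(\phi^2W_v+2\En).
\end{aligned}
\end{equation}

\emph{Step 3: The limit.} Let $Y_k=X/c_k$ in $\Omega_k$ and $Y_k=0$ elsewhere. By
(\ref{eq:en}) and (\ref{eq:cacc}), the fields $Y_k$ are bounded in $L^2_\loc$. By
(\ref{eq:cacc})--(\ref{eq:stress}),
$$\nabla f_k^2=2f_kY_k+a_k+\dv A_k,$$
where $a_k$ and $A_k=(\phi_k^2I-S_k)/c_k^2$ tend to $0$ in $L^1_\loc$. Apply Lemma
\ref{lem:allard} to $g_k=f_k^2$. Along a subsequence, $f_k\to f$ strongly and $Y_k\to Y$
weakly in $L^2_\loc$, and $\nabla f^2=2fY$. Differentiating $\sqrt{f^2+\e}$ and letting
$\e\to0$, we find that $f\in H^1_\loc$ and $\nabla f=Y\mathbf 1_{\{f>0\}}$.

Finally, test $\dv X=0$ with $\zeta\min(f_k,\e)$. By (\ref{eq:en}),
\begin{equation}\label{eq:trunc}
\int_{\{f_k<\e\}}\zeta|Y_k|^2\leq-\int\min(f_k,\e)\,Y_k\cdot\nabla\zeta .
\end{equation}
Dividing by $\e$ and letting $\e\to0$ shows that $\dv Y_k\geq0$ in $\RR^n$. Hence
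$\dv Y\geq0$. The right side of (\ref{eq:trunc}) is at most $C\e$, uniformly in $k$, and
the measure of $\{f=0,\ f_k\geq\e\}\cap B_r$ tends to $0$. Therefore
$$\limsup_{k\to\infty}\int_{\{f=0\}}\zeta|Y_k|\leq C\sqrt\e .$$
So $Y=0$ almost everywhere on $\{f=0\}$. Thus $\nabla f=Y$ and $\Delta f\geq0$.
\end{proof}

To the limit functions we shall apply the following consequence of \cite{FH} and
spherical symmetrization.

\medskip
{\bf Theorem A.} Let $g\in H^1(S^{n-1})$ be nonzero, and let $\mu$ be the fraction of
the sphere occupied by $\{g\neq0\}$. Define $\gamma\geq0$ by
$\gamma(\gamma+n-2)\int g^2=\int|\nabla g|^2$. Then $\gamma\geq2(1-\mu)$.
\medskip

Write $\|f\|_r^2=r^{-n}\int_{B_r}f^2$.

\begin{lemma}\label{lem:tracts}
Consider $m\geq1$ pairwise disjoint tracts, each with $\kappa_i(r)=o(r)$, and let $d$ be
the upper density of their union. If $m>d$, then
\begin{equation}\label{eq:product}
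\liminf_{r\to\infty}\frac{\log\left(\|\phi_1\|_r\cdots\|\phi_m\|_r\right)}{\log r}
\geq2(m-d).
\end{equation}
In all cases $d\geq m/2$.
\end{lemma}

\begin{proof}
Since $\phi_i\leq\kappa_i(r)$ in $B_r$, the left side of (\ref{eq:product}) is at most
$m$. So the last assertion follows from the first, and we assume that $m>d$.

Let $P(r)=\prod_i\|\phi_i\|_r$, and let $\beta$ be any number greater than the left side
of (\ref{eq:product}). For each $k$ there is $R_k\geq k$ with $P(R_k)>0$ and
\begin{equation}\label{eq:peak}
P(2^jR_k)\leq2^{j\beta}P(R_k)\qquad(1\leq j\leq k).
\end{equation}
Otherwise $r^{-\beta}P(r)$ would increase along a sequence of radii whose successive
ratios lie in $[2,2^k]$. As $r^{mn/2}P(r)$ is nondecreasing, we would get
$P(r)\geq cr^\beta$ for all large $r$, contrary to the choice of $\beta$.

Rescale the tracts by $u\mapsto u(R_kx)/R_k$, which replaces $\kappa_i(r)$ by
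$\kappa_i(R_kr)/R_k\to0$. Consider the functions $\phi_i(R_kx)/\|\phi_i\|_{R_k}$. For
each of them $\|\cdot\|_{2^j}\geq2^{-jn/2}$, so by (\ref{eq:peak}) each is bounded in
$L^2_\loc$. Lemma \ref{lem:compact} gives subharmonic limits $f_i\geq0$, with $f_if_l=0$
almost everywhere for $i\neq l$, and
\begin{equation}\label{eq:limits}
\|f_i\|_1=1,\qquad\prod_i\|f_i\|_{2^j}\leq2^{j\beta}\quad(j\geq1).
\end{equation}
Let $\mu_i(r)$ be the fraction of $\pd B_r$ on which $f_i>0$. By Fatou's lemma, the set
where some $f_i$ is positive has measure at most $d|B_r|$ in every $B_r$. An integration
by parts then gives
\begin{equation}\label{eq:density}
\int_1^R\sum_i\mu_i(r)\frac{dr}r\leq d\log R+C .
\end{equation}

We finish with the computation of Alt, Caffarelli and Friedman \cite{ACF}. Put
$E_i(r)=\int_{B_r}|\nabla f_i|^2|x|^{2-n}$. The inequality
$\Delta f_i^2\geq2|\nabla f_i|^2$ and Green's formula, applied first to mollifications,
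give $E_i(r)\leq C\|f_i\|_{2r}^2$ and, for almost every $r$,
$$E_i(r)\leq r^{2-n}\int_{\pd B_r}\Big(f_i\,\pd_rf_i+\frac{n-2}{2r}f_i^2\Big).$$
Since $m>d$, no $f_i$ is constant. So for large $r$ we have $E_i(r)>0$, and $f_i$ does
not vanish identically on $\pd B_r$. Let $\gamma_i(r)$ be the number attached to
$f_i(r\,\cdot)$ in Theorem A. Then
$$E_i'(r)=r^{2-n}\int_{\pd B_r}\Big((\pd_rf_i)^2
+\frac{\gamma_i(\gamma_i+n-2)}{r^2}f_i^2\Big)\geq\frac{2\gamma_i}rE_i(r).$$
By Theorem A and (\ref{eq:density}), $\prod_iE_i(R)\geq cR^{4(m-d)}$ for large $R$.
Comparison with (\ref{eq:limits}) gives $\beta\geq2(m-d)$.
\end{proof}

Now let $u,v\in\Sol(D)$ be sublinear. Each component of $\{u\neq v\}$ lies in $D$ and is
a tract, the larger of the two functions being listed first. By Lemma \ref{lem:grad} it
has $\kappa(r)=o(r)$. Since $d\leq1$, Lemma \ref{lem:tracts} allows at most two
components. If there are two, then $d=1$, and by (\ref{eq:product}) the product
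$\|\phi_1\|_r\|\phi_2\|_r$ is at least $r^{2-o(1)}$. Each $\phi_i$ is $o(r)$ in $B_r$,
so (\ref{eq:orderone}) follows.

If $u-v$ changes sign, then there are two components, and $|u-v|\leq u$ on one of them.
This proves i).

For ii), suppose that $u\not\equiv v$. Near the point of tangency, $\{u\neq v\}$
consists of at least four sectors in which the sign of $u-v$ alternates (see
\cite{Nitsche}). If two positive sectors belonged to one component, then a Jordan curve
on which $u\geq v$ would enclose a negative sector. A component of $\{u<v\}$ would then
be bounded, contrary to the maximum principle. So $\{u\neq v\}$ has at least three
components, which is impossible. This proves Theorem \ref{thm:main}.

\subsection{Proof of Theorem \ref{thm:cone}}

It is enough to show that every nontrivial $u\in\Sol(D)$ has order less than $1$.
Indeed, $\Sol(D)$ is then totally ordered by Theorem \ref{thm:main}, evaluation at $x_0$
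is injective by the strong maximum principle, and its range is an interval by
Proposition \ref{prop:cont}. For plane domains bounded by a Jordan arc, the growth bound
is contained in \cite{W}.

For an admissible $u\not\equiv0$, with graph $\Sigma$ over $\{u>0\}$, define
$$h_u(x)=\inf_{u(y)>0}\frac{|x-y|^2+u(y)^2}{2u(y)} .$$
This is the radius of the largest open ball which rests on the horizontal hyperplane at
$(x,0)$ and misses $\Sigma$. Note that $h_u(x)\geq\operatorname{dist}(x,\{u>0\})$. The
next lemma is a limiting form of the hyperbolic distance comparison of Naff and Zhu
\cite{NZ}, which also underlies \cite{QY}.

\begin{lemma}\label{lem:ball}
The function $h_u$ is positive and superharmonic in $\RR^n\setminus\pd\{u>0\}$.
\end{lemma}

\begin{proof}
For $x$ in a compact subset of $\RR^n\setminus\pd\{u>0\}$, the quotient tends to
$\infty$ uniformly as $y$ tends to $\pd\{u>0\}$ or to infinity. So the infimum is
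attained, and $h_u$ is positive and continuous. It suffices to show that
$\Delta\varphi(x_0)\leq0$ whenever a smooth $\varphi$ touches $h_u$ from below at $x_0$.

For $Y=(y,z)\in\Sigma$, the function
$$G(x,Y)=|Y-(x,0)|^2-2z\varphi(x)$$
is nonnegative for $x$ near $x_0$, and it vanishes at some $(x_0,Y_0)$. Let $\xi$ be the
unit vector in the direction of $Y_0-(x_0,0)$. From $\nabla_xG=0$ we get
$\pd_i\varphi(x_0)=-\xi_i/\xi_{n+1}$. The reflection which exchanges $(x_0,0)$ and $Y_0$
preserves the ball. Hence the vectors $t_i=e_i-2\xi_i\xi$, $1\leq i\leq n$, form an
orthonormal basis of $T_{Y_0}\Sigma$.

Move $x$ with velocity $e_i$, and move $Y$ along the geodesic of $\Sigma$ with velocity
$t_i$. Sum the second derivatives of $G$ over $i$. The accelerations of $Y$ add up to
zero by minimality, and what remains is
$$0\leq\sum_i\left(2|t_i-e_i|^2-4(t_i\cdot e_{n+1})\pd_i\varphi\right)-2z\Delta\varphi .$$
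Each term of the sum equals $8\xi_i^2-8\xi_i^2=0$.
\end{proof}

Fix $\pi/2<\lambda_1<\lambda_2<\lambda$. The cone $\Co_{\lambda_1}$ carries a positive
harmonic function $\sigma$ which vanishes on its boundary and is homogeneous of some
degree $\gamma\in(0,1)$. We normalize it by $\sigma(e_1)=\max_{|x|=1}\sigma=1$.

We first claim that
\begin{equation}\label{eq:incone}
u(x)\leq C(1+|x|)^\gamma\qquad(x\in\ol{\Co_{\lambda_2}}).
\end{equation}
Comparing $h_u$ with multiples of $\sigma$ in $\Co_{\lambda_1}\cap B_R$, we find a point
$x\in\ol{\Co_{\lambda_1}}\cap\pd B_R$ with $h_u(x)\leq h_u(e_1)R^\gamma$. The point $y$
at which $h_u(x)$ is attained has $|y-x|\leq CR^\gamma$ and $u(y)\leq CR^\gamma$.

Suppose that $u$ is positive in the ball of radius $2r$ about a point $y$, and that
$u(y)\leq r/2$. The interior gradient estimate \cite[Theorem 16.5]{GT}, applied to $-u$,
bounds $|\nabla u|$ at all points within distance $r$ of $y$ where $u\leq r$. So the
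equation is uniformly elliptic within distance $2cr$ of $y$, for some $c=c(n)>0$.
Harnack's inequality then gives $u\leq Cu(y)$ within distance $cr$. For large $R$ we
apply this along chains of boundedly many balls, with $r$ a small fixed multiple of $R$.
We obtain $u\leq CR^\gamma$ on $\ol{\Co_{\lambda_2}}\cap\pd B_R$, which is
(\ref{eq:incone}).

To treat the rest of $D$, let $t$ be large, and put $R=t^{2-\gamma}$ and
$\delta=(1-\gamma)^2$. By (\ref{eq:incone}) there is $L\leq CR^\gamma=Ct^{1-\delta}$
such that $w=(u-L)^+$ vanishes near $\ol{\Co_{\lambda_2}\cap B_{2R}}$. If $w\equiv0$,
then $M_u(t)\leq L$. Otherwise $h_w\geq cR$ on $\ol{\Co_{\lambda_1}}\cap\pd B_R$, and
Lemma \ref{lem:ball} and comparison with $\sigma$ give
$$h_w(te_1)\geq cR^{1-\gamma}t^\gamma=ct^{1+\delta}.$$
By the definition of $h_w$,
$$2ct^{1+\delta}w(y)\leq4t^2+w(y)^2\qquad(|y|\leq t).$$
For large $t$ this excludes the value $w(y)=t$. Since $w(0)=0$, it follows that $w<t$ in
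$\ol{B_t}$, and then that $w\leq Ct^{1-\delta}$ there. Thus $M_u(t)\leq Ct^{1-\delta}$,
and Theorem \ref{thm:cone} is proved.

\subsection{Proof of Theorem \ref{thm:half}}

For superlinear solutions in the plane, and only for these, we use a result of Li and Wu
\cite[Lemma 2.3]{LiWu}.

\medskip
{\bf Theorem B.} If $n=2$ and $u\in\Sol(D)$, then $|x|^2+u(x)^2$ is convex on $\RR^2$.
\medskip

In the next two lemmas $D\subset\{x_1>0\}$, and $u\in\Sol(D)$ is nontrivial. We write
$\alpha(u)=\tan\omega$ with $0<\omega\leq\pi/2$, and $u_R(x)=u(Rx)/R$.

\begin{lemma}\label{lem:blow}
If $M_u(r)=O(r)$, then $\alpha(u)<\infty$. If $M_u(r)=O(r)$ or $n=2$, then
$u_R/x_1\to\alpha(u)$ locally uniformly in $\{x_1>0\}$ as $R\to\infty$.
\end{lemma}

\begin{proof}
The graph $\Sigma$ lies in the closed wedge between $\{x_1\geq0,\ z=0\}$ and
$$\Pi=\{(t\cos\omega,x',t\sin\omega):\ t>0,\ x'\in\RR^{n-1}\}.$$
We first show that each point of $\Pi$ is a limit of points of $R^{-1}\Sigma$ as
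$R\to\infty$.

Let $a=\cot(\omega/2)$. The closed ball of radius $at$ resting at $(-t,x',0)$ meets the
wedge only at $(t\cos\omega,x',t\sin\omega)$. So $H=h_u-a|x_1|$ is nonnegative in
$\{x_1<0\}$, and it is superharmonic by Lemma \ref{lem:ball}. A point
$(t\cos\omega',x',t\sin\omega')$ of $\Sigma$ gives $h_u(-t,x')\leq t\cot(\omega'/2)$.
Therefore $\inf H/|x_1|=0$.

It follows that $\min_{RB}H=o(R)$ for each closed ball $B\subset\{x_1<0\}$. For suppose
that $H\geq\e R_j$ on $R_jB$, with $R_j\to\infty$. Then $H(x)\geq\e R_j\chi(x/R_j)$,
where $\chi$ is the capacitary potential of $B$ in the halfspace. Letting $j\to\infty$
and using Hopf's lemma, we get $H\geq c|x_1|$, a contradiction.

Hence, for given $t$ and $x'$, there are points $x_R$ with $x_R/R\to(-t,x')$ and
$h_u(x_R)/R\to at$. The points where the corresponding balls touch $\Sigma$, divided by
$R$, must converge to $(t\cos\omega,x',t\sin\omega)$, as claimed.

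If $M_u(r)=O(r)$, then by Lemma \ref{lem:grad} the functions $u_R^2$ are uniformly
Lipschitz on compact sets. So $u_R(y)\to z$ for each $(y,z)\in\Pi$. Since $u_R=0$ on
$\{x_1=0\}$, we have $\omega<\pi/2$, and the stated convergence follows.

In the remaining case $n=2$ and $\omega=\pi/2$. Suppose that $u_{R_j}(y_j)$ is bounded,
where $R_j\to\infty$ and $y_j$ tends to a point of $\{x_1>0\}$. By Theorem B, the
functions $|x|^2+u_{R_j}^2$ are uniformly bounded on the convex hull of $y_j$ and
$\ol{B_1}\cap\{x_1\leq0\}$, which contains a fixed neighborhood of $0$. They are
therefore uniformly Lipschitz near $0$. As they vanish at $0$, the point
$(0,0,1)\in\Pi$ is not a limit of points of $R_j^{-1}\Sigma$. This is a contradiction.
\end{proof}

If $w$ is admissible and $w\leq\alpha x_1^+$ with $\alpha<\infty$, then Lemma
\ref{lem:grad}, applied with $r=x_1$, gives
\begin{equation}\label{eq:edge}
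wW_w\leq C(n,\alpha)\,x_1\qquad\text{in }\{w>0\}.
\end{equation}

\begin{lemma}\label{lem:mono}
If $M_u(r)=O(r)$ or $n=2$, then $x_1+u\,\pd_1u\geq0$ in $D$.
\end{lemma}

\begin{proof}
For $n=2$ this follows from Theorem B, because $u=0$ for $x_1\leq0$. So let
$M_u(r)=O(r)$, and put $\alpha=\alpha(u)<\infty$. For $\tau>0$ let
$$\psi=-x_1-(u-\tau)\pd_1u,\qquad\Omega=\{u>\tau,\ \psi>0\}.$$
It suffices to show that $\Omega$ is empty. Since $\psi<0$ where $u=\tau$, we have
$\ol\Omega\subset\{u>\tau\}$. In $\Omega$ we have $|\nabla u|\geq x_1/u\geq1/\alpha$, so
$|\nabla_\Sigma u|\geq c>0$ there.

By Lemma \ref{lem:blow} and interior estimates, $\pd_1u_R\to\alpha$ locally uniformly in
$\{x_1>0\}$. Hence $x_1=o(R)$ uniformly in $\Omega\cap B_R$. By (\ref{eq:edge}),
$$\kappa(R):=\sup_{\Omega\cap B_R}uW_u=o(R).$$

The function $\nu\psi$ is the normal component of a rotation field, so it satisfies the
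Jacobi equation. Equivalently, $\dv_\Sigma(\nu^2\nabla_\Sigma\psi)=0$. Let
$g=\zeta\psi\mathbf 1_\Omega$, where $\zeta(x)$ is a cutoff function which equals $1$ in
$B_R$, is supported in $B_{2R}$, and has $|\nabla\zeta|\leq2/R$. Using first
$\Delta_\Sigma u^2=2|\nabla_\Sigma u|^2$ and then the equation for $\psi$, we get
\begin{align*}
\int_\Sigma|\nabla_\Sigma u|^2g^2\leq4\int_\Sigma u^2|\nabla_\Sigma g|^2
&\leq4\kappa(2R)^2\int_\Sigma\nu^2|\nabla_\Sigma g|^2\\
&=4\kappa(2R)^2\int_\Sigma\nu^2\psi^2\mathbf 1_\Omega|\nabla_\Sigma\zeta|^2 .
\end{align*}
Thus $J(R)=\int_{\Omega\cap B_R}\psi^2W_u\,dx$ satisfies $J(R)\leq o(1)J(2R)$. But
$\psi\leq\kappa(R)$ and $W_u\leq\kappa(R)/\tau$ in $\Omega\cap B_R$, so $J$ grows at most
polynomially. Therefore $J\equiv0$.
\end{proof}

It is clear that $u\leq v$ implies $\alpha(u)\leq\alpha(v)$. Conversely, let
$0<\alpha(u)=\tan\omega\leq\alpha(v)$, and fix $0<\e<\omega$. We rotate the graph of
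$\bar u=\max(u,x_1\tan\e)$ over $\{x_1\geq0\}$ downward, through the angle $\e$, about
$\{x_1=z=0\}$. The point over $x$ moves to a point over
$$F(x)=(x_1\cos\e+\bar u(x)\sin\e,\ x').$$
Where $u>x_1\tan\e$, Lemma \ref{lem:mono} gives
$\pd_1F_1\geq\cos\e-(x_1/u)\sin\e>0$. Elsewhere $F_1=x_1/\cos\e$. So $F_1$ is strictly
increasing in $x_1$, and $F$ is a homeomorphism of the closed halfspace. The formula
$$w(F(x))=\bar u(x)\cos\e-x_1\sin\e,$$
with $w=0$ for $x_1\leq0$, therefore defines an admissible function, and
$\sup w/x_1=\tan(\omega-\e)$.

By Lemma \ref{lem:mono}, $x_1^2+u^2$ is nondecreasing in $x_1\geq0$. If $y=F(x)$ and
$w(y)>0$, then $y_1>x_1$, and
$$y_1^2+w(y)^2=x_1^2+u(x)^2\leq y_1^2+u(y)^2 .$$
Hence $w\leq u$. In particular $\{w>0\}\subset D$.

Suppose that $\Omega=\{w>v\}$ is nonempty. Then $(\Omega,w,v)$ is a tract. Since
$\tan(\omega-\e)<\alpha(v)$, Lemma \ref{lem:blow} applied to $v$ shows that $x_1=o(R)$
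uniformly in $\Omega\cap B_R$. So this tract has upper density $0$, and
$\kappa(R)=o(R)$ by (\ref{eq:edge}). This contradicts Lemma \ref{lem:tracts}. Thus
$w\leq v$, and letting $\e\to0$ gives $u\leq v$.

Finally, Perron's method yields a solution in $D$ between $w$ and
$\min(u,x_1\tan(\omega-\e))$. It belongs to $\Sol(D)$ and has slope $\tan(\omega-\e)$.
The proof of Theorem \ref{thm:half} is complete.

\section{Examples}

\subsection{The two regimes of Lundberg and Weitsman}

For each $\pi<\beta<2\pi$, an explicit solution of order $\pi/\beta$ is given in
\cite[\S3.1]{LW}, over a domain asymptotic to a sector of opening $\beta$. After a
translation, Theorem \ref{thm:cone} applies to this domain. The explicit solution thus
belongs to a totally ordered one-parameter family, and there are no other solutions.

For each $\rho>1$, a solution of order $\rho$ over a subdomain of a halfplane is given
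in \cite[\S3.2]{LW}. Its slope is infinite. By Theorem \ref{thm:half}, the slope maps
$\Sol(D)$ bijectively onto $[0,\infty]$. The explicit solution is the largest one, and
every other solution over the same domain grows at most linearly.

\subsection{Crossing solutions of small linear growth}

Let $\e>0$. Over $D=\{|x_2|<\cosh x_1\}\subset\RR^2$ we have the half catenoid
$$u_0=\sqrt{\cosh^2x_1-x_2^2}\in\Sol(D).$$
Over the domain $\{x_1>0,\ u_0>2\}$, the function $u_0-2$ is a solution of infinite
slope. By Theorem \ref{thm:half} there is a solution $w\leq u_0-2$ of slope $\e$ over
that domain. It is unbounded by Lemma \ref{lem:blow}, and its extension by zero is a
subsolution in $D$.

The function $\min(u_0,2+\e x_1^+)$ lies above $w$. It is a supersolution in $D$,
because it equals $u_0$ near $\{x_1=0\}$. Between the two there is $v\in\Sol(D)$ with
$M_v(r)\leq2+\e r$, which is bounded for $x_1<0$ and unbounded for $x_1>0$. The
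solutions $v(x_1,x_2)$ and $v(-x_1,x_2)$ are not ordered. Taking products with
$\RR^{n-2}$, we see that in every dimension ordering can fail for linear growth of
arbitrarily small slope.

\section{Problems and conjectures}

\quad I. For sublinear solutions, Theorem \ref{thm:main} leaves one case undecided: both
solutions grow like $r^{1-o(1)}$, and $D$ has upper density $1$. We expect that crossing
is impossible here too.

{\bf Problem 1.} Are any two sublinear members of $\Sol(D)$ ordered?
\vskip .1truein

\quad II. Our treatment of infinite slope rests on Theorem B, and so is confined to the
plane.

{\bf Problem 2.} For $n\geq3$, can a subdomain of a halfspace carry two different
solutions of infinite slope?
\vskip .1truein

\quad III. An affirmative answer to the next question would extend the bound in Meeks'
conjecture from single solutions to differences.

{\bf Problem 3.} If $u,v\in\Sol(D)$ have arbitrary growth, does $\{u\neq v\}$ have at
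most two components?

\end{document}
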